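\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\partial_x}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tP}{\widetilde P}

\begin{document}

\title[The Gibbs measure for the quartic gKdV]{A short proof of the invariance of the Gibbs measure for the periodic quartic gKdV}
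\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Richards showed that the gauged periodic quartic gKdV has a global solution for almost every initial value drawn from the Gibbs measure, that this solution differs from the free evolution by a function smoother than $H^{1/2}$, and that the flow preserves the measure. We give a short proof of all three statements. The local theory is deterministic. It consists of an explicit change of unknown, which removes the interaction of one high frequency with three very low ones, and a quadrilinear estimate for what remains.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the quartic generalized Korteweg--de Vries equation (gKdV)
\begin{equation}\label{gkdv}
\partial_tu+\dx^3u=\tfrac14\dx(u^4),\qquad x\in\T=\R/2\pi\Z,
\end{equation}
and its gauged form
\begin{equation}\label{gauged}
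\partial_tu+\dx^3u=\cN(u):=\PP(u^3)\,\dx u=\tfrac14\dx(u^4)-\Big(\int_\T u^3\Big)\dx u .
\end{equation}
The circle has total measure one, $\PP h=h-\int_\T h$, and data and solutions are real with mean zero. Both equations formally conserve the $L^2$ norm and the Hamiltonian $H(u)=\frac12\int_\T u_x^2+\frac1{20}\int_\T u^5$. The Wiener measure $\rho$ is the law of
\[
u_{0,\omega}=\sum_{n\ne0}\frac{g_n(\omega)}{|n|}e^{inx},
\]
where $g_1,g_2,\dots$ are independent standard complex Gaussians and $g_{-n}=\overline{g_n}$. The Gibbs measure with cutoff $B>0$ is
\[
d\mu=\one_{\{\|u\|_{L^2}\le B\}}\exp\Big(-\frac1{20}\int_\T u^5\Big)\,d\rho .
\]

A typical function for $\mu$ belongs to $H^{1/2-}=\bigcap_{\sigma<1/2}H^\sigma$ but not to $H^{1/2}$. This is just below the range of analytic well-posedness in Sobolev spaces, found by Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}. Richards \cite{R} nevertheless constructed a flow for \eqref{gauged} on a set of full measure and showed that it preserves $\mu$. Our aim is a simpler proof of his two theorems.

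Let $S(t)=e^{-t\dx^3}$, and let $\Pi_L$ be the projection to the frequencies $1\le|n|\le L$. For $L\in\mathbb N$, denote by $\Phi_L(t)u_0$ the solution of the ordinary differential equation
\begin{equation}\label{trunc}
\partial_tu+\dx^3u=\Pi_L\cN(u),\qquad u(0)=\Pi_Lu_0 .
\end{equation}
It is global because its $L^2$ norm is constant. We regard \eqref{gauged} as the case $L=\infty$. A \emph{solution} on $[0,T]$ is a function in $L^4([0,T]\times\T)$ that satisfies Duhamel's formula in $H^{-2}$. The spaces $X^{\sigma,c}_T$ are recalled in Section \ref{sec:lin}.

\begin{theorem}[Almost sure local well-posedness]\label{thm:lwp}
Let $0<\delta_1<\delta\le10^{-3}$. There are $c>0$ and $0<\beta<\delta-\delta_1$ such that, for all small $T>0$, the following statements hold outside an event of probability less than $e^{-c/T^\beta}$.
\begin{enumerate}[(i)]
\item Equation \eqref{gauged} has a solution $u$ with data $u_{0,\omega}$ such that
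\[
u-S(t)u_{0,\omega}\in C([0,T];H^{\frac12+\delta})\cap X_T^{\frac12+\delta,\frac12-\delta}.
\]
\item There is no other solution with these data in $S(t)u_{0,\omega}+X_T^{\frac12+\delta,\frac12-\delta}$.
\item The solution map is defined and Lipschitz from the unit ball of $u_{0,\omega}+H^{\frac12+\delta}$ to the ball of radius $2$ of $S(t)u_{0,\omega}+C([0,T];H^{\frac12+\delta})$.
\item For every $L\in\mathbb N$,
\[
\big\|u-S(t)u_{0,\omega}-(\Phi_L(t)-S(t)\Pi_L)u_{0,\omega}\big\|_{C([0,T];H^{\frac12+\delta_1})}\lesssim L^{-\beta}.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[Invariance of the Gibbs measure]\label{thm:gwp}
Let $0<\delta\le10^{-3}$. For almost every $\omega$, equation \eqref{gauged} has a global solution $u$ with data $u_{0,\omega}$ such that
\[
u\in S(t)u_{0,\omega}+C(\R;H^{\frac12+\delta})\subset C(\R;H^{\frac12-}).
\]
For every $T>0$, it belongs to $S(t)u_{0,\omega}+X_T^{\frac12+\delta,\frac12-\delta}$ and is the only solution with these data in that class. The resulting flow preserves $\mu$, for every $B>0$.
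\end{theorem}

\begin{corollary}\label{cor}
For almost every $\omega$, equation \eqref{gkdv} has a solution in $C(\R;H^{1/2-})$ with data $u_{0,\omega}$, and these solutions preserve $\mu$.
\end{corollary}

\begin{remark}
These are the main results of \cite{R}, with two additions. Uniqueness is no longer confined to balls and short time intervals, and the invariance in Corollary \ref{cor} is due to Chapouto and Kishimoto \cite{CK}. We use no result from either paper. The only dispersive estimates we import are the standard linear ones listed in Section \ref{sec:lin}.
\end{remark}

\subsection{Background}
Gibbs measures of this kind were constructed by Lebowitz, Rose and Speer \cite{LRS}. Bourgain \cite{B94} proved their invariance for KdV and modified KdV. For the latter he supplemented a Sobolev norm with a pointwise bound on the Fourier coefficients, as we shall do. Richards adapted the method of \cite{B96}, in which the solution is a random free wave plus a smoother remainder. His proof uses a second Duhamel iteration, probabilistic heptilinear estimates, hypercontractivity and random matrix bounds.

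For higher powers, Oh, Richards and Thomann \cite{ORT} obtained solutions with the Gibbs law by compactness, without uniqueness. The closest later work is that of Chapouto and Kishimoto \cite{CK}, who proved invariance for all powers for which the measure is defined. Their local theory is deterministic. It is set in Fourier--Lebesgue versions of the endpoint spaces $X^{\sigma,1/2}$, and it rests on bilinear and trilinear Strichartz estimates developed for those spaces. Their main theorems do not assert the smoothing in Theorem \ref{thm:gwp}. Oh and Stefanov \cite{OS} proved smoothing by normal forms, but for data in $H^\sigma$ with $\sigma>\frac12$. We treat only the quartic equation. We obtain existence, uniqueness and smoothing together from one stability estimate, in the ordinary $X^{\sigma,c}$ spaces and away from the endpoint.

\subsection{Nonlinear smoothing by a normal form}
Two interactions are critical at regularity $\frac12$. In the first, a high frequency meets three very low ones. This part of the nonlinearity is $(Vu)_x$, where $V$ has mean zero and very low frequencies. With $W=\dx^{-1}V$, we remove it by passing to the unknown
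\begin{equation}\label{idea}
u-\tfrac13W\dx^{-1}u+\tfrac1{18}W^2\dx^{-2}u .
\end{equation}
The first correction cancels $(Vu)_x$ but leaves a multiple of $WVu$, which is no smoother than $u$. Since $WV=\frac12(W^2)_x$ is again a derivative, the second correction cancels this term in turn. The computation takes a few lines (Lemma \ref{lem:nf}) and replaces the second iteration of \cite{R}.

Conjugation by $I+w\dx^{-1}$ and by $\exp(w\dx^{-1})$ is used in the KAM theory of Baldi, Berti and Montalto \cite{BBM1,BBM2}, and \eqref{idea} imitates the second-order Taylor polynomial of this exponential. It is also an explicit form of two differentiations by parts in the sense of \cite{BIT}. The cancellation behind it appears in Fourier variables in \cite{R}, and in \cite{ET} for KdV with a potential.

The second critical interaction is the resonant one, which forces the product of the four input frequencies to be large. Either the smoother remainders then supply the missing derivative, or one of the large frequencies belongs to the free wave. In the latter case we use the $\ell^\infty$ bound on its Fourier coefficients, together with the divisor argument behind Bourgain's $L^6$ estimate \cite{B93}. A related use of divisor counting is the trilinear estimate of \cite{CK}.

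\subsection{Global-in-time solutions}
We globalize by Bourgain's invariant measure argument \cite{B94}, with an upper limit of good sets as in \cite{R}. The argument is brief here because the local theory can be restarted from any function obeying a pointwise bound on its Fourier coefficients. Randomness enters only through the probability of that bound.

\subsection{The gauge transformation}
If $v\in C(\R;L^4)$ solves \eqref{gauged}, then
\begin{equation}\label{gauge}
u(x,t)=v\Big(x+\int_0^t\int_\T v^3\,dx'\,dt',\ t\Big)
\end{equation}
solves \eqref{gkdv} with the same data, as one sees by differentiating the Fourier coefficients. This reduction is the one used in \cite{CKSTT,R}.

\smallskip
Section \ref{sec:lin} collects linear estimates. Section \ref{sec:nl} sets up the normal form and states the nonlinear estimates. Theorems \ref{thm:lwp} and \ref{thm:gwp} are deduced in Sections \ref{sec:lwp} and \ref{sec:gwp}, and the nonlinear estimates are proved in Section \ref{sec:proof}.

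\section{Linear estimates}\label{sec:lin}

Fix $0<\delta\le10^{-3}$, on which all constants may depend, and put
\[
\eps=\frac{\delta}{100},\qquad s=\frac12+\delta,\qquad b=\frac12-\delta,\qquad r=\frac12-2\eps .
\]
Our data lie in the sum space $\cE=A+H^s$, where $\|f\|_A=\sup_n|n|^{1-\eps}|\hat f(n)|$. We have $\cE\subset H^r$ and
\begin{equation}\label{tail}
\|(1-\Pi_L)f\|_{H^r}\lesssim L^{-\eps}\|f\|_{\cE}.
\end{equation}
A union bound gives, for $R\ge1$,
\begin{equation}\label{ld}
\rho(\|u\|_A>R)\le\sum_{n\ge1}e^{-R^2n^{2\eps}}\lesssim e^{-R^2}.
\end{equation}

The norm of $X^{\sigma,c}$ is $\|u\|_{\sigma,c}=\|\langle n\rangle^\sigma\langle\tau-n^3\rangle^c\hat u(n,\tau)\|_{\ell^2_nL^2_\tau}$. For $|c|<\frac12$, multiplication by the indicator of a time interval is bounded on $X^{\sigma,c}$, uniformly in the interval. We may therefore norm the space $X_T^{\sigma,c}$ of restrictions to $[0,T]$ by $\|u\|_{\sigma,c,T}=\|\one_{[0,T]}u\|_{\sigma,c}$. A subscript $T$ always refers to this interval. Set
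\[
Y^\sigma_T=X^{\sigma,b}_T\cap C_TH^\sigma,\qquad
\|u\|_{Z_T}=\inf\big\{\|f\|_A+\|y\|_{s,b,T}:\ u=S(t)f+y\big\},
\]
so that $Z_T\subset X^{r,b}_T$. Write $\cL=\partial_t+\dx^3$ and $\cI F=\int_0^tS(t-t')F(t')\,dt'$. For $T\le1$,
\begin{equation}\label{duh}
\|S(t)h\|_{\sigma,b,T}\lesssim T^\delta\|h\|_{H^\sigma},\qquad
\|\cI F\|_{Y^\sigma_T}\lesssim T^\delta\|F\|_{\sigma,-b,T}.
\end{equation}
The $X^{\sigma,b}_T$ bound for $\cI F$ is \cite[Lemma 2.1]{GTV}. The other two bounds follow from $\|\one_{[0,t]}\|_{H^b}\lesssim t^\delta$. Sobolev's inequality in time and duality give
\begin{equation}\label{sob}
X^{\sigma,b}\subset L^q_tH^\sigma\quad(2\le q\le20),\qquad L^{5/4}_tH^\sigma\subset X^{\sigma,-b}.
\end{equation}
Bourgain's Strichartz estimates \cite{B93} are $X^{0,1/3}\subset L^4_{t,x}$ and $X^{\gamma,1/2+\gamma}\subset L^6_{t,x}$ for every $\gamma>0$. Since $b>\frac{13}{30}$, they give by interpolation
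\begin{equation}\label{str}
X^{0,b}\subset L^4_{t,x},\qquad X^{\eps,b}\subset L^5_{t,x}.
\end{equation}

The following lemma will handle the boundary terms of the normal form.

\begin{lemma}\label{lem:lin}
Let $w=w_1+w_2$ on $[0,T]$. Suppose that $w$ has absolutely continuous Fourier coefficients and that $w(0)=0$. Then
\[
\|w\|_{\sigma,b,T}+\|w\|_{C_TH^{\sigma-4\delta}}\lesssim
\|w_1\|_{L^2_TH^{\sigma+2b}}+\|w_2\|_{\sigma,b,T}+\|\cL w\|_{L^2_TH^{\sigma+2b-2}} .
\]
\end{lemma}

\begin{proof}
Extend $S(-t)w$, $S(-t)w_1$ and $S(-t)w_2$ by even reflection about $t=T$, and by zero outside $[0,2T]$. The extension of $w$ has no jumps, so each norm on the right at most doubles. With $\lambda=\tau-n^3$,
\[
\langle\lambda\rangle^b+|n|^{-4\delta}\langle\lambda\rangle^{\frac12+\delta}\lesssim
\begin{cases}\min(|n|^{2b},\langle\lambda\rangle^b)&\text{if }|\lambda|\le n^2,\\
|n|^{2b-2}|\lambda|&\text{if }|\lambda|>n^2.\end{cases}
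\]
Thus the right side controls $w$ in $X^{\sigma,b}$ and in $X^{\sigma-4\delta,\frac12+\delta}\subset C_tH^{\sigma-4\delta}$.
\end{proof}

\section{Nonlinear estimates}\label{sec:nl}

Let $N$ run over $1,2,4,\dots$. Let $P_N$ and $\tP_N$ be the projections to $N\le|n|<2N$ and to $N/2\le|n|\le3N$. The operator $\dx^{-1}$ multiplies the $n$th Fourier coefficient by $1/(in)$ and annihilates constants. Given $N$ and $u$, set
\[
K=\tfrac1{12}N^{1/10},\qquad a=\Pi_Ku,\qquad V=\PP(a^3),\qquad W=\dx^{-1}V .
\]
These three functions vanish when $K<1$. Define
\begin{align*}
F_N&=\tP_N\big[\cN(u)-(Vu)_x\big],\\
G_N&=-\tfrac13W\dx^{-1}+\tfrac1{18}W^2\dx^{-2},\\
E_N&=\tfrac13\big[(WV)_x-\cL W\big]\dx^{-1}u+\tfrac1{18}\cL(W^2)\,\dx^{-2}u+\tfrac1{18}W^2\dx^{-1}(Vu).
\end{align*}
In $E_N$ the time derivative of $a$ is understood to be
\begin{equation}\label{at}
a_t=-a_{xxx}+\Pi_K\cN(u),
\end{equation}
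so that $E_N$ is a polynomial in $u(t)$. The frequencies of $W^2$ are at most $6K\le N/2$. Hence in $P_NG_N$ and $P_NE_N$ the displayed antiderivatives act only at frequencies selected by $\tP_N$. In particular $P_NG_N=P_NG_N\tP_N$. Finally, put
\begin{gather*}
\cB(u)=\sum_NP_NG_Nu,\qquad \cR(u)=\sum_NP_N(F_N+G_NF_N+E_N),\\
\cQ_L(u)=-\sum_{L/3<N\le L}P_NG_N(1-\Pi_L)\cN(u),\qquad \cQ_\infty=0 .
\end{gather*}

\begin{lemma}[Normal form]\label{lem:nf}
If $u$ solves \eqref{trunc}, with $1\le L\le\infty$, then
\begin{equation}\label{nf}
\cL\big(u+\Pi_L\cB(u)\big)=\Pi_L\big(\cR(u)+\cQ_L(u)\big).
\end{equation}
\end{lemma}

\begin{proof}
The Fourier coefficients of $u$ are absolutely continuous, and each coefficient of $\cB(u)$ is a polynomial in finitely many of them. The following computation is therefore valid coefficient by coefficient, however rough $u$ is.

Fix $N\le L$, so that \eqref{at} holds, and put $f=\cL u-(Vu)_x$. The product rule
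\[
\cL(gh)=(\cL g)h+g\,\cL h+3(g_xh_x)_x
\]
and $W_x=V$ give
\begin{align*}
\cL(W\dx^{-1}u)&=(\cL W)\dx^{-1}u+W\PP(Vu)+W\dx^{-1}f+3(Vu)_x,\\
\cL(W^2\dx^{-2}u)&=\cL(W^2)\dx^{-2}u+W^2\dx^{-1}(Vu)+W^2\dx^{-2}f+6WVu+6(WV)_x\dx^{-1}u .
\end{align*}
Multiply by $-\frac13$ and $\frac1{18}$, respectively, and add $\cL u=(Vu)_x+f$. The terms $(Vu)_x$ and $WVu$ cancel, leaving
\[
\cL(u+G_Nu)=f+G_Nf+E_N+\tfrac13W\int_\T Vu .
\]
Now $P_NW=0$ and $\tP_Nf=F_N-\tP_N(1-\Pi_L)\cN(u)$, where the last term vanishes if $3N\le L$. Apply $\Pi_LP_N$ and sum over $N\le L$.
\end{proof}

The terms in \eqref{nf} obey the following bounds, proved in Section \ref{sec:proof}. The point of \eqref{estR} is that it gains regularity, from $r<\frac12$ to $s>\frac12$.

\begin{proposition}\label{prop:nl}
Let $T\le1\le R$ and $\|u\|_{Z_T},\|v\|_{Z_T}\le R$. Then
\begin{align}
\|\cR(u)-\cR(v)\|_{s,-b,T}&\lesssim R^9\|u-v\|_{r,b,T},\label{estR}\\
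\|\cQ_L(u)\|_{s,-b,T}&\lesssim R^{10}\qquad\text{if }u=\Pi_Lu.\label{estQ}
\end{align}
For functions $f,g$ on $\T$ and $\alpha\ge\frac5{12}$,
\begin{align}
\|\cB(f)-\cB(g)\|_{H^{1+\alpha}}&\lesssim(1+\|f\|_{H^\alpha}+\|g\|_{H^\alpha})^6\|f-g\|_{H^\alpha},\label{estB}\\
\|\cN(f)-\cN(g)\|_{H^{-s}}&\lesssim(\|f\|_{H^r}+\|g\|_{H^r})^3\|f-g\|_{H^r}.\label{estN}
\end{align}
\end{proposition}

\section{Local well-posedness}\label{sec:lwp}

Write $\cD u=u-S(t)u(0)$. For $r\le\sigma\le s$, let $\ell_\sigma=L^{\sigma-s}$ if $L<\infty$, and $\ell_\sigma=0$ if $L=\infty$. The whole local theory comes from the next lemma.

\begin{lemma}[Stability]\label{lem:stab}
Let $1\le L\le L'\le\infty$ and $T\le1\le R$. Let $u$ and $v$ solve \eqref{trunc} on $[0,T]$, with cutoffs $L$ and $L'$ and possibly different data. Suppose that $\|u\|_{Z_T}$, $\|v\|_{Z_T}$, $\|u(0)\|_{H^r}$ and $\|v(0)\|_{H^r}$ are at most $R$. Then, for $r\le\sigma\le s$,
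\begin{equation}\label{stab}
\|\cD u-\cD v\|_{Y^\sigma_T}\lesssim T^{\delta/2}R^{C}d,\qquad
d:=\|u-v\|_{r,b,T}+\|u(0)-v(0)\|_{H^r}+\ell_\sigma .
\end{equation}
\end{lemma}

\begin{proof}
Integrating \eqref{nf}, we find that $w=\cD u-\cD v$ equals $w_1+w_2+w_3$, where
\begin{gather*}
w_1=\Pi_{L'}\cB(v)-\Pi_L\cB(u),\qquad w_2=-S(t)w_1(0),\\
w_3=\cI\big[\Pi_L(\cR+\cQ_L)(u)-\Pi_{L'}(\cR+\cQ_{L'})(v)\big].
\end{gather*}
Also $\cL w=\Pi_L\cN(u)-\Pi_{L'}\cN(v)$. In each expression write $\Pi_{L'}=\Pi_L+(\Pi_{L'}-\Pi_L)$. The terms containing $\Pi_{L'}-\Pi_L$, $\cQ_L$ or $\cQ_{L'}$ live at frequencies above $L/3$, so they gain the factor $\ell_\sigma$ when their regularity is lowered by $s-\sigma$. The other terms are differences covered by Proposition \ref{prop:nl}.

Note that $s+2b\le1+r$ and $s+2b-2=-s$. By \eqref{duh}, the embedding $X^{r,b}\subset L^{20}_tH^r$ and H\"older's inequality in time,
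\[
\|w_1\|_{L^2_TH^{\sigma+2b}}+\|w_2\|_{\sigma,b,T}+\|w_3\|_{Y^\sigma_T}+\|\cL w\|_{L^2_TH^{\sigma+2b-2}}\lesssim T^\delta R^{10}d .
\]
Lemma \ref{lem:lin} now yields
\begin{equation}\label{half}
\|w\|_{\sigma,b,T}+\|w\|_{C_TH^{5/12}}\lesssim T^\delta R^{10}d .
\end{equation}

It remains to bound $w_1+w_2$ in $C_TH^\sigma$. By \eqref{half}, $\|u-v\|_{C_TH^{5/12}}\lesssim R^{10}d$. Comparing each solution with the zero solution shows in the same way that $u$ and $v$ are $O(R^{11})$ in $C_TH^{5/12}$. Hence \eqref{estB}, with $\alpha=\frac5{12}$, gives $\|w_1+w_2\|_{C_TH^1}\lesssim R^Cd$. On the other hand, $w_1+w_2=w-w_3$ is $O(T^\delta R^{10}d)$ in $C_TH^{5/12}$. Interpolate to $H^{17/24}\subset H^\sigma$.
\end{proof}

\begin{proposition}\label{prop:lwp}
There are $c_0,C_0>0$ with the following property. Let $R\ge1$, $T=T_R:=c_0R^{-C_0}$ and $\|u_0\|_{\cE}\le R$. For every $1\le L\le\infty$, equation \eqref{trunc} has a solution $u^L$ on $[0,T]$ with $\|\cD u^L\|_{Y^s_T}\le1$. If also $\|v_0\|_{\cE}\le R$, $L\le L'\le\infty$ and $r\le\sigma\le s$, then
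\begin{equation}\label{lip}
\|\cD u^L-\cD v^{L'}\|_{Y^\sigma_T}\le R^{-1}\|\Pi_Lu_0-\Pi_{L'}v_0\|_{H^r}+\ell_\sigma .
\end{equation}
Moreover, for any $T^*>0$, equation \eqref{gauged} has at most one solution in $Z_{T^*}$ with given data in $H^r$.
\end{proposition}

\begin{proof}
A solution with $\|u(0)\|_{\cE}\le R$ and $\|\cD u\|_{s,b,T}\le1$ satisfies the hypotheses of Lemma \ref{lem:stab}, with $R$ replaced by a fixed multiple of $R$. Choose $c_0$ and $C_0$ so that the right side of \eqref{stab} is then at most $\kappa R^{-1}d$, with $\kappa$ a small constant. Taking $v=0$ and $\sigma=s$, we see that for $T'\le T$,
\begin{equation}\label{boot}
\|\cD u\|_{s,b,T'}\le1\quad\Longrightarrow\quad\|\cD u\|_{Y^s_{T'}}\le\tfrac12 .
\end{equation}
For finite $L$ the solution $u^L$ is smooth. As $b<\frac12$, the norm $\|\cD u^L\|_{s,b,T'}$ is continuous in $T'$ and tends to $0$ with $T'$. Thus \eqref{boot} gives $\|\cD u^L\|_{Y^s_T}\le\frac12$.

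Consider any two solutions $u,v$ of the kind just described. By \eqref{stab} with $\sigma=r$, after absorbing $\|u-v\|_{r,b,T}$ on the left,
\[
\|u-v\|_{r,b,T}\lesssim\|u(0)-v(0)\|_{H^r}+\ell_r .
\]
Inserting this in \eqref{stab} proves \eqref{lip}, since $\ell_r\le\ell_\sigma$.

By \eqref{tail} and \eqref{lip}, the sequence $u^L$ is Cauchy in $Y^r_T\subset L^4_{t,x}$. Its limit $u^\infty$ solves \eqref{gauged}, and $\|\cD u^\infty\|_{s,b,T}\le1$ by Fatou's lemma. So \eqref{boot} and the proof of \eqref{lip} apply to $u^\infty$ as well.

Finally, let $u,v\in Z_{T^*}$ be solutions with the same data in $H^r$. Lemma \ref{lem:stab}, applied on successive intervals of length at most one against the zero solution, shows that both lie in $C_{T^*}H^r$. Its hypotheses therefore hold with a single $R$ on all such subintervals. On any sufficiently short subinterval at whose left end $u=v$, estimate \eqref{stab} bounds the $X^{r,b}$ norm of $u-v$ by half of itself. Hence $u=v$ throughout.
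\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lwp}]
Define $R$ by $T=T_R$, and discard the event $\|u_{0,\omega}\|_A>R-1$. By \eqref{ld}, its probability is less than $e^{-c/T^\beta}$ if $\beta\le2/C_0$ and $T$ is small. Statements (i) and (ii) are contained in Proposition \ref{prop:lwp}. Statement (iii) follows from \eqref{lip} with $L=L'=\infty$ and $\sigma=s$. For (iv), take $L'=\infty$ and $\sigma=\frac12+\delta_1$. By \eqref{tail}, the right side of \eqref{lip} is $O(L^{-\eps}+L^{\delta_1-\delta})$, which suffices for small $\beta$.
\end{proof}

\section{Global well-posedness and invariance of the Gibbs measure}\label{sec:gwp}

\subsection{Construction of the Gibbs measure}
Fix $B>0$. For $1\le L\le\infty$, let $d\mu_L=\psi_L\,d\rho$, where
\[
\psi_L(u)=\one_{\{\|\Pi_Lu\|_{L^2}\le B\}}\exp\Big(-\frac1{20}\int_\T(\Pi_Lu)^5\Big).
\]
Thus $\mu_\infty=\mu$. The following fact is classical \cite{LRS,B94}, and we recall a proof.

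\begin{lemma}\label{lem:meas}
The densities $\psi_L$ are bounded in $L^2(\rho)$, and $\mu_L\to\mu$ in total variation.
\end{lemma}

\begin{proof}
If $\|h\|_{L^2}\le B$, the inequality $\|h\|_{L^\infty}\lesssim\|h\|_{L^2}^{2/5}\|h\|_{C^{1/3}}^{3/5}$ gives $|\int h^5|\le C_B\|h\|_{C^{1/3}}^{9/5}$. Under $\rho$, the function $u$ is a Brownian bridge minus its mean, and $\Pi_Lu$ is a conditional expectation of $u$. By Jensen's inequality and Fernique's theorem,
\[
\int\psi_L^2\,d\rho\le\int\exp\big(C_B\|u\|_{C^{1/3}}^{9/5}\big)\,d\rho<\infty .
\]
Also $\psi_L\to\psi_\infty$ pointwise on $H^r\subset L^5$, and hence in $L^1(\rho)$.
\end{proof}

\subsection{Invariance of the finite-dimensional Gibbs measure}

\begin{lemma}\label{lem:fin}
For $L<\infty$, the law of $\Phi_L(t)u_0$ under $\mu_L$ does not depend on $t$.
\end{lemma}

\begin{proof}
On the range of $\Pi_L$, the vector field of \eqref{trunc} is $X_1-(\int u^3)X_2$, where $X_1=\dx\Pi_L\nabla H$ and $X_2=u_x$. The Hamiltonian field $X_1$ is divergence-free and preserves $H$ and the $L^2$ norm. The same holds for $X_2$, which generates translations. Since $X_2$ also preserves $\int u^3$, the field $(\int u^3)X_2$ is divergence-free. So the flow preserves $\one_{\{\|u\|_{L^2}\le B\}}e^{-H(u)}du$, which is a multiple of the law of $\Pi_Lu_0$ under $\mu_L$.
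\end{proof}

\subsection{Extending to global-in-time solutions}

\begin{proposition}\label{prop:glob}
Let $T^*>0$. For $\mu$-almost every $u_0$, equation \eqref{gauged} has a solution $u=\Phi(t)u_0$ on $[0,T^*]$ with $\cD u\in Y^s_{T^*}$. Moreover, $\Phi_L(\cdot)u_0\to\Phi(\cdot)u_0$ in $C_{T^*}H^r$ in $\mu$-measure.
\end{proposition}

\begin{proof}
Given $R\ge1$, put $t_j=jT_R$, $J=\lceil T^*/T_R\rceil$, and
\[
\Sigma_L=\big\{u_0:\ \|\Phi_L(t_j)u_0\|_A\le R\text{ for }0\le j\le J\big\},\qquad\Sigma=\limsup_{L\to\infty}\Sigma_L .
\]
Lemma \ref{lem:fin}, the Cauchy--Schwarz inequality and \eqref{ld} give $\mu_L(\Sigma_L^c)\lesssim(J+1)e^{-R^2/2}$. By Fatou's lemma and Lemma \ref{lem:meas},
\begin{equation}\label{small}
\mu(\Sigma^c)\le\limsup_{L\to\infty}\mu(\Sigma_L^c)\lesssim(1+T^*)R^{C_0}e^{-R^2/2}.
\end{equation}

Let $u_0\in\Sigma$. We show by induction on $j\le J$ that the solution $u$ exists on $[0,t_j]$, that $\cD u\in Y^s_{t_j}$, and that
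\begin{equation}\label{ind}
\|u-\Phi_L(t)u_0\|_{C_{t_j}H^r}\le C(R,j)L^{-\eps}\qquad\text{whenever }u_0\in\Sigma_L .
\end{equation}
For $j=0$ we have $\|u_0\|_A\le R$, and \eqref{ind} follows from \eqref{tail}. Suppose that the claim holds for some $j<J$. Since $u_0\in\Sigma_L$ for infinitely many $L$, estimate \eqref{ind} implies $\|u(t_j)\|_A\le R$. Proposition \ref{prop:lwp} continues $u$ to $[t_j,t_{j+1}]$, and \eqref{lip} with $\sigma=r$ extends \eqref{ind} to this interval. There
\[
\cD u(t)=S(t-t_j)\cD u(t_j)+\big[u(t)-S(t-t_j)u(t_j)\big].
\]
Since $b<\frac12$, the pieces join to give $\cD u\in Y^s_{t_{j+1}}$. This completes the induction.

By uniqueness, $u$ does not depend on $R$. On $\Sigma$ it is a Borel function of $u_0$, being the limit of $\Phi_L(\cdot)u_0$ along the successive $L$ for which $u_0\in\Sigma_L$. The right side of \eqref{small} tends to zero as $R\to\infty$, so both assertions follow from \eqref{small} and \eqref{ind}.
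\end{proof}

\subsection{Invariance of the Gibbs measure}

\begin{proof}[Proof of Theorem \ref{thm:gwp}]
Apply Proposition \ref{prop:glob} for all integers $T^*$ and $B$. The density $\psi_\infty$ is positive on $\{\|u\|_{L^2}\le B\}$, so we obtain a solution on $[0,\infty)$ for $\rho$-almost every $u_0$. The symmetry $(x,t)\mapsto(-x,-t)$ takes care of negative times. Uniqueness is part of Proposition \ref{prop:lwp}. It implies that the maps $\Phi(t)$ form a group on the set of data in $\cE$ that have such a global solution.

Let $\varphi$ be bounded and Lipschitz on $H^r$. By Lemma \ref{lem:fin},
\[
\int\varphi(\Phi_L(t)u_0)\,d\mu_L=\int\varphi(\Pi_Lu_0)\,d\mu_L .
\]
Let $L\to\infty$. Lemma \ref{lem:meas} and the convergence in measure give $\int\varphi\circ\Phi(t)\,d\mu=\int\varphi\,d\mu$. Thus $\Phi(t)$ preserves $\mu$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Apply \eqref{gauge} to the solutions of Theorem \ref{thm:gwp}. This transformation is continuous on $C_TH^r$, and it takes $\Phi_L$ to the flow of $X_1$, for which Lemma \ref{lem:fin} also holds. The limiting argument just given therefore applies again.
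\end{proof}

\section{Proof of the nonlinear estimates}\label{sec:proof}

\subsection{Setup}
For $N/2\le|n|\le3N$, the $n$th Fourier coefficient of $F_N$ is
\[
\frac{in}4\sum_{n_1+\dots+n_4=n}\chi\prod_{j=1}^4\hat u(n_j),\qquad
\chi=1-\#\Big\{j:\ n_j=n\ \text{ or }\ \max_{i\ne j}|n_i|\le K\Big\}.
\]
This symbol defines a symmetric quadrilinear operator $F_N(w_1,\dots,w_4)$. If three of the $|n_j|$ are at most $K$, then exactly one index is counted and $\chi=0$. Otherwise $\chi=1-\#\{j:n_j=n\}$. So, writing $n_0=-n$, we have the following on the support of $\chi$:
\begin{enumerate}[(a)]
\item at least two of $|n_1|,\dots,|n_4|$ exceed $K$;
\item if one of $n_1,\dots,n_4$ equals $-n_0$, then so does a second one.
\end{enumerate}
Let $\cS$ be the set of $(n_j,\tau_j)_{0\le j\le4}$ with all $n_j\ne0$, $\sum n_j=0$, $\sum\tau_j=0$, $N/2\le|n_0|\le3N$ and $\chi\ne0$. For $\cS'\subset\cS$, put
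\[
\Lambda(\cS')=\int_{\cS'}\prod_{j=0}^4|\hat w_j(n_j,\tau_j)| ,
\]
where the integral includes the sum over the $n_j$. Then
\begin{equation}\label{dual}
\Big|\iint w_0\,F_N(w_1,\dots,w_4)\,dx\,dt\Big|\lesssim N\Lambda(\cS).
\end{equation}
When we bound $\Lambda$ by Lebesgue norms, we first replace each $\hat w_j$ by its absolute value, which does not change its $X^{\sigma,c}$ norms. We write $\lambda_j=\tau_j-n_j^3$ and $\Theta=\sum_{j=0}^4n_j^3$, so that $\sum_j\lambda_j=-\Theta$.

\subsection{Quadrilinear estimates}

\begin{proposition}\label{prop:quad}
For $T\le1$,
\begin{align}
\|F_N(w_1,\dots,w_4)\|_{L^2_TL^2}&\lesssim N^{1-s-\delta}\prod_{j=1}^4\|w_j\|_{r,b,T},\label{F1}\\
\|F_N(w_1,\dots,w_4)\|_{s,-b,T}&\lesssim N^{-\eps}\|w_1\|_{r,b,T}\prod_{j=2}^4\|w_j\|_{Z_T}.\label{F2}
\end{align}
\end{proposition}

We need two lemmas. The first turns (a) into a power gain.

\begin{lemma}\label{lem:gain}
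Fix $0\le i\le4$. Let $b_i=0$, and let $b_j=b$ for $j\ne i$. Then
\[
\Lambda(\cS)\lesssim N^{-\frac12-\frac1{200}}\|w_0\|_{0,b_0}\prod_{j=1}^4\|w_j\|_{r,b_j}.
\]
\end{lemma}

\begin{proof}
By (a) and symmetry, we may assume that $w_0$, $w_1$ and $w_2$ have frequencies $|n_0|\le3N$, $|n_1|\ge N/8$ and $|n_2|>K$. We have $\Lambda(\cS)\lesssim\iint|w_0\cdots w_4|$, and we apply H\"older's inequality as follows.
\begin{itemize}
\item If $i\le1$, put $w_i$ in $L^2_{t,x}$, put $w_{1-i}$ in $L^5_{t,x}$, and put $w_2,w_3,w_4$ in $L^{10}_{t,x}$.
\item If $i\ge2$, put $w_0,w_1$ in $L^5_{t,x}$, put $w_i$ in $L^2_tL^{10}_x$, and put the other two in $L^{20}_tL^{10}_x$.
\end{itemize}
By \eqref{sob}, \eqref{str} and $H^{2/5}\subset L^{10}$,
\[
\Lambda(\cS)\lesssim\|w_0\|_{\eps,b_0}\|w_1\|_{\eps,b_1}\prod_{j=2}^4\|w_j\|_{\frac25,b_j}.
\]
The frequency restrictions supply the factor $N^\eps N^{\eps-r}K^{\frac25-r}\lesssim N^{-\frac12-\frac1{100}+5\eps}$.
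\end{proof}

The second lemma describes the resonances. Variants of it occur in \cite{R,OS,CK}.

\begin{lemma}\label{lem:res}
At a point of $\cS$ with $|\Theta|\le n_0^2/2$, no two of $n_0,\dots,n_4$ have sum zero, and $|n_0n_1n_2n_3n_4|\gtrsim\max_j|n_j|^4$.
\end{lemma}

\begin{proof}
If two frequencies have sum zero, so do the other three, say $x,y,z$. Then
\[
|\Theta|=3|xyz|\ge\tfrac32\max(|x|,|y|,|z|)^2 .
\]
One of $x,y,z$ has modulus $|n_0|$: this is clear if $n_0$ is not in the pair, and follows from (b) if it is. This contradicts $|\Theta|\le n_0^2/2$.

Label the five frequencies so that $|m_1|\ge\dots\ge|m_5|$. Then $|m_2|\ge|m_1|/4$, and it suffices to show that $|m_3m_4m_5|\gtrsim m_1^2$. This is clear if $|m_4|>|m_1|/12$. Otherwise $e=m_3m_4+m_3m_5+m_4m_5$ satisfies $|e|\le|m_1m_2|/4$. In the identity
\[
\Theta=-3(m_1+m_2)(m_1m_2-e)+3m_3m_4m_5 ,
\]
the first term on the right has modulus at least $\frac9{16}m_1^2$, because $m_1+m_2\ne0$. As $|\Theta|\le\frac12m_1^2$, we get $3|m_3m_4m_5|\ge\frac1{16}m_1^2$.
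\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:quad}]
Estimate \eqref{F1} follows from \eqref{dual} and Lemma \ref{lem:gain} with $i=0$, applied to the functions $\one_{[0,T]}w_j$.

For \eqref{F2}, normalize the four norms on the right to be one. Extend $w_1$ by zero outside $[0,T]$. For $j=2,3,4$, extend $w_j$ as $z_j+y_j$, where
\[
z_j=\eta(t)S(t)f_j,\qquad\|f_j\|_A+\|y_j\|_{s,b}\lesssim1,
\]
and $\eta\in C_c^\infty(\R)$ equals one on $[0,1]$. All of these functions are $O(1)$ in $X^{r,b}$. By \eqref{dual}, we must show that $N^{1+s}\Lambda(\cS)\lesssim N^{-\eps}$ when $\|w_0\|_{0,b}\le1$.

\smallskip
\noindent\textbf{Non-resonant part.} Suppose that $|\lambda_i|>n_0^2/10$ for some $i$. Lowering the modulation exponent of $w_i$ from $b$ to $0$ gains $N^{-2b}$. By Lemma \ref{lem:gain}, the contribution to $N^{1+s}\Lambda$ is
\[
O\big(N^{1+s-2b-\frac12-\frac1{200}}\big)=O\big(N^{3\delta-\frac1{200}}\big)=O(N^{-\eps}).
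\]

\smallskip
\noindent\textbf{Resonant part.} Suppose that $|\lambda_j|\le n_0^2/10\le N^2$ for all $j$. Then $|\Theta|\le n_0^2/2$, so Lemma \ref{lem:res} applies. Let $\cS'$ be a dyadic piece of this region, on which $|n_j|\sim N_j$ for $1\le j\le4$, and put $M=\max_jN_j\gtrsim N$. By symmetry we may assume that $N_2\ge N_3\ge N_4$. The lemma gives $N_1N_2N_3N_4\gtrsim M^3$. Hence $N_2N_3N_4\gtrsim M^2$, and
\begin{equation}\label{sizes}
N_2N_3\gtrsim M^{4/3},\qquad N_2\ge N_3\gtrsim M^{1/2}.
\end{equation}
It suffices to prove that $\Lambda(\cS')\lesssim M^{-\frac32-\delta-2\eps}$, since the dyadic pieces can then be summed. Split $w_2$ and $w_3$ into their two parts.

\smallskip
\noindent\emph{Case 1: $w_2=y_2$ and $w_3=y_3$.} Put all five factors in $L^5_{t,x}$. By \eqref{str} and \eqref{sizes},
\[
\Lambda(\cS')\lesssim M^{5\eps}(N_1N_4)^{-r}(N_2N_3)^{-s}\lesssim M^{-\frac32+9\eps}(N_2N_3)^{-\delta}\lesssim M^{-\frac32-\frac43\delta+9\eps}.
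\]
This is enough, because $\delta=100\eps$.

\smallskip
\noindent\emph{Case 2: $w_i=z_i$ for $i=2$ or $i=3$.} For $k\in\Z$, let $\Gamma_k$ be the set of $(n_0,\dots,n_4)$ that occur in $\cS'$ and have $\Theta=k$. If two coordinates of a point of $\Gamma_k$ are given, the other three, say $x,y,z$, have a known sum and a known sum of cubes. Thus
\[
3(x+y)(y+z)(z+x)=(x+y+z)^3-(x^3+y^3+z^3)
\]
is a known integer of size $O(M^3)$, and it is nonzero by Lemma \ref{lem:res}. The divisor bound leaves $O(M^\eps)$ choices for $(x,y,z)$. Divide the four indices $j\ne i$ into two pairs and apply the Cauchy--Schwarz inequality. For nonnegative sequences $c_j$, we obtain
\begin{equation}\label{count}
\sum_{\Gamma_k}\prod_{j\ne i}c_j(n_j)\lesssim M^\eps\prod_{j\ne i}\|c_j\|_{\ell^2}.
\end{equation}
Take $c_j(n)=|\hat w_j(n,n^3+\lambda_j)|$, restricted to the frequencies that occur in $\cS'$. On $\Gamma_k$,
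\[
|\hat z_i(n_i,\tau_i)|\lesssim N_i^{-1+\eps}\Big|\hat\eta\Big(-k-\sum_{j\ne i}\lambda_j\Big)\Big| ,
\]
and the sum over $k$ of the last factor is bounded, uniformly in the $\lambda_j$. Therefore
\[
\Lambda(\cS')\lesssim M^\eps N_i^{-1+\eps}\prod_{j\ne i}\int_{|\lambda_j|\le N^2}\|c_j\|_{\ell^2}\,d\lambda_j .
\]
By the Cauchy--Schwarz inequality, the integral is $O(N^{2\delta})$ for $j=0$ and $O(N^{2\delta}N_j^{-r})$ for the other three indices. With \eqref{sizes}, this gives
\[
\Lambda(\cS')\lesssim M^{8\delta+8\eps}(N_1N_2N_3N_4)^{-\frac12}N_i^{-\frac12}\lesssim M^{-\frac74+9\delta},
\]
which is more than enough.
\end{proof}

\subsection{Estimates for the normal form}

\begin{proof}[Proof of Proposition \ref{prop:nl}]
The maps $\cN$, $\cB$ and $\cR$ are sums of multilinear expressions of degree at most ten. We estimate them on the diagonal. Each copy of $u$ is estimated separately, so the bounds hold for distinct arguments as well, and the difference estimates follow by telescoping. In the symmetric operator $F_N$, the difference is placed in the first slot.

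\smallskip
\noindent\emph{The term $\cN$.} The Sobolev product rule $H^{\frac12-\gamma}\cdot H^{\frac12-\gamma'}\subset H^{\frac12-\gamma-\gamma'}$, valid for $\gamma,\gamma'>0$ with $\gamma+\gamma'<1$, gives $\|u^4\|_{H^{1/2-8\eps}}\lesssim\|u\|_{H^r}^4$. This proves \eqref{estN}.

\smallskip
\noindent\emph{The term $\cB$.} Put $\nu=\|u\|_{H^{5/12}}$. Since $H^{5/12}\subset L^{12}$, we have $\|W\|_{L^\infty}\lesssim\|V\|_{L^4}\lesssim\nu^3$. Hence
\begin{equation}\label{G}
\|P_NG_Nh\|_{L^2}\lesssim N^{-1}(\nu^3+\nu^6)\|\tP_Nh\|_{L^2}.
\end{equation}
Taking $h=u$ and summing squares in $N$ proves \eqref{estB}.

\smallskip
\noindent\emph{The term $\cR$.} The sum $\sum_NP_NF_N$ is controlled by \eqref{F2}. By \eqref{sob}, it suffices to bound the other two sums in $L^{5/4}_TH^s$. Recall that $\|\nu\|_{L^{20}_T}\lesssim\|u\|_{r,b,T}\lesssim R$. Since $\frac6{20}+\frac12=\frac45$, estimates \eqref{G} and \eqref{F1} give
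\begin{equation}\label{GF}
\|P_NG_NF_N\|_{L^{5/4}_TH^s}\lesssim N^{-\delta}R^{10}.
\end{equation}
For $E_N$ we may assume that $K\ge1$. By \eqref{at}, $\|a_t\|_{L^2}\lesssim K^3(\nu+\nu^4)$, so
\[
\|W_t\|_{L^\infty}\lesssim\|a^2a_t\|_{L^1}\lesssim K^3(\nu^3+\nu^6).
\]
Bernstein's inequality gives $\|\dx^jW\|_{L^\infty}\lesssim K^j\nu^3$. Every term of $P_NE_N$ contains an antiderivative at frequency $\sim N$, and therefore
\[
\|P_NE_N\|_{H^s}\lesssim N^{s-1}K^3(1+\nu)^{10}\lesssim N^{-1/10}(1+\nu)^{10}.
\]
The right side is $O(N^{-1/10}R^{10})$ in $L^2_T$. Summing over $N$ proves \eqref{estR}.

\smallskip
\noindent\emph{The term $\cQ_L$.} At most two values of $N$ occur, and both are comparable to $L$. Since $u=\Pi_Lu$,
\[
\tP_N(1-\Pi_L)\cN(u)=(1-\Pi_L)\big[F_N+\tP_N(Vu^\sharp)_x\big],\qquad u^\sharp=(\Pi_L-\Pi_{L-3K})u .
\]
The contribution of $F_N$ is bounded as in \eqref{GF}. The function $u^\sharp$ has only $O(N^{1/10})$ Fourier modes, all of size $\sim N$. By \eqref{str} and the definition of $Z_T$,
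\[
\|u^\sharp\|_{L^4_TL^4}\lesssim\big(N^{\frac1{20}-1+\eps}+N^{-s}\big)R\lesssim N^{-s}R .
\]
By \eqref{G}, its contribution to $\|\cQ_L(u)\|_{H^s}$ at a fixed time is
\[
O\big(N^s(\nu^3+\nu^6)\|V\|_{L^4}\|u^\sharp\|_{L^4}\big)=O\big(N^s(1+\nu)^9\|u^\sharp\|_{L^4}\big).
\]
This is $O(R^{10})$ in $L^{5/4}_T$, because $\frac9{20}+\frac14\le\frac45$. Estimate \eqref{estQ} follows.
\end{proof}

\end{document}
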